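\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rF}{{\rm F}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[FCR factors of enveloping algebras]{Translation to a wall and FCR
factors of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
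Musson and Willenbring determined the prime factors of the enveloping
algebra of a semisimple Lie algebra that have enough finite dimensional
modules. We give a short proof of their theorem which uses nothing deeper
than Weyl's theorem and the Harish-Chandra isomorphism. The argument is an
induction on length in the Weyl group. Each step is settled either by a
calculation in $\mathfrak{sl}_2$ or by tensoring with one finite
dimensional module.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a semisimple Lie algebra over an algebraically closed field
$\rF$ of characteristic zero, and let $\mcU$ be its enveloping algebra.
An algebra is called \emph{FCR} if its finite dimensional modules are
completely reducible and their annihilators have zero intersection (see
\cite{KS}, \cite{KSW}). For a factor of $\mcU$ the first requirement
holds by Weyl's theorem, but the second may fail. Musson and Willenbring
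\cite{MW} found the prime factors for which it holds, in terms of
Soergel's description of the prime spectrum of $\mcU$ \cite{WS}. The
purpose of this paper is to prove their theorem by elementary means.

\subsection{}
Some notation is needed for the statement. Fix a triangular decomposition
$\fg=\fn^-\oplus\fh\oplus\fn^+$, with roots $R$, positive roots $R^+$,
simple roots $B$ and Weyl group $W$. Write $H_\alpha\in\fh$ for the coroot
of $\alpha\in R$ and $s_\alpha$ for the corresponding reflection. With
$\rho$ half the sum of the positive roots, put $w.\mu=w(\mu+\rho)-\rho$.
We regard $\mcS=\mcU(\fh)$ as the ring of polynomial functions on $\fh^*$,
and let $W$ act on it by $(w.q)(\mu)=q(w^{-1}.\mu)$. The zero set of an
ideal $\Omega$ of $\mcS$ is $\mcV(\Omega)$, so that
$\mcV(w.\Omega)=w.\mcV(\Omega)$. Closure and density refer to the Zariski
topology, ideals are two-sided, and $0\in\bbN$.

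For $\mu\in\fh^*$ let $I_\mu$ be the annihilator of the simple module
$L(\mu)$ of highest weight $\mu$. This module is finite dimensional
exactly when $\mu$ lies in
\[
 P^+=\{\mu\in\fh^* \mid \mu(H_\alpha)\in\bbN
 \text{ for all }\alpha\in R^+\}.
\]

\subsection{}
Given a prime ideal $\Omega$ of $\mcS$, let $\bbF$ be the field of
fractions of $\mcS/\Omega$. The natural map $\fh\to\bbF$ is a weight
$\la=\la_\Omega$ of $\bbF\otimes\fg$, the \emph{tautological highest
weight}. For $q\in\mcS$ we have $q(\la)=0$ if and only if $q\in\Omega$.
Let $I_\Omega$ be the annihilator in $\mcU$ of the simple
$\bbF\otimes\fg$-module $L(\la)$, and put $\mcU_\Omega=\mcU/I_\Omega$.
Soergel showed that the $I_\Omega$ are the prime ideals of $\mcU$,
although we shall not need this. Set
\[
 R_\la=\{\alpha\in R\mid \la(H_\alpha)\in\bbZ\}.
\]
Thus $\alpha\in R_\la$ means that $H_\alpha$ is constant on $\mcV(\Omega)$
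with an integer value. Let $B_\la$ be the basis of the root system $R_\la$
contained in $R^+$, and let $W^\la=\{w\in W\mid w(B_\la)\subseteq R^+\}$.
As in \cite{MW}, the prime $\Omega$ is \emph{strongly dominant} if
$\mcV(\Omega)\cap P^+$ is dense in $\mcV(\Omega)$.

\begin{mainthm}[Musson--Willenbring]
Let $\Omega$ be a prime ideal of $\mcS$, and put $\la=\la_\Omega$.
\begin{enumerate}
\item If $\mcU_\Omega$ is FCR, there is an element $w\in W$ for which
$w.\Omega$ is strongly dominant.
\item If $\Omega$ is strongly dominant, then for each $w\in W$ the
following are equivalent:
\begin{enumerate}
\item $\mcU_{w.\Omega}$ is FCR;
\item $I_{w.\Omega}=I_\Omega$;
\item $w\in W^\la$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

\subsection{}
The only earlier proof known to us is the one in \cite{MW}. It uses
Soergel's comparison of the ideals $I_\Omega$ (\cite{WS} Theorem 1,
together with its proof) and two theorems on primitive ideals (\cite{Ja}
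Satz 5.7 and Satz 5.16), the first of which says that the
$\tau$-invariant is well defined. It also needs the inclusion
$B_\la\subseteq B$, and an analysis of the stabilizer of $\Omega$ in $W$
which rests on a section of Weyl group combinatorics.

These steps can be dropped once part (1) is proved in a stronger form. If
$\mcU_\Omega$ is FCR, we show that the conclusion of (1) holds for every
translate $\mcV(\Omega)+\xi$ with $\xi\in P^+$ (Theorem
\ref{thm_translate}). In particular, no such translate lies in a wall for
the dot action. To prove (2) we then apply the simple reflections in a
reduced word for $w$ one at a time. A non-integral reflection leaves the
ideal unchanged, by a calculation in $\mathfrak{sl}_2$. An integral
reflection produces a variety which has a translate in a wall, and so the
factor is not FCR.

The tools are classical. Lemmas \ref{lem_closure} and \ref{lem_center}
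belong to Joseph's theory of the characteristic variety \cite{Jo77}; see
also \cite{WS} Proposition 1 and \cite{MW} Lemma 4.1. Lemma \ref{lem_sl2}
is the case of one simple reflection in \cite{Ja} Satz 5.16, and the
reduction to $\mathfrak{sl}_2$ goes back to Duflo \cite{Du} and Joseph
\cite{Jo77}. Tensoring to reach a wall is the idea behind the translation
principle and the $\tau$-invariant (\cite{BJ}, \cite{Ja} Kapitel 5). The
passage to a component of the closure of a set of dominant weights occurs
in \cite{MW} Theorem 4.10. Our contribution is Theorem
\ref{thm_translate} and the induction based on it. We prove all the
lemmas, and none of the results just cited is assumed.

Section \ref{sec_ann} contains three lemmas on annihilators. In Section
\ref{sec_translate} we study translates of $\mcV(\Omega)$, and in Section
\ref{sec_proof} we deduce the Main Theorem.

\section{Annihilators of highest weight modules}\label{sec_ann}

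For any subset $X$ of $\fh^*$ put $I(X)=\bigcap_{\mu\in X}I_\mu$. By
Weyl's theorem,
\begin{equation}\label{eq_FCR}
 \mcU/J \text{ is FCR if and only if } J=I(D)
 \text{ for some } D\subseteq P^+.
\end{equation}
Let $p:\mcU\to\mcS$ be the projection with kernel
$\fn^-\mcU+\mcU\fn^+$, and let $\mcZ$ be the center of $\mcU$. We use
Harish-Chandra's theorem in the following form (\cite{JD} Section 7.4):
an element $z\in\mcZ$ acts on $L(\mu)$ as the scalar $p(z)(\mu)$, and
$p(\mcZ)$ is the ring of invariants for the dot action of $W$ on $\mcS$.

\begin{lem}\label{lem_closure}
Let $\Omega$ be a prime ideal of $\mcS$.
\begin{enumerate}
\item An ideal $J$ of $\mcU$ is contained in $I_\Omega$ if and only if
$p(J)\subseteq\Omega$.
\item If $X$ is a dense subset of $\mcV(\Omega)$, then $I_\Omega=I(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v$ be a highest weight vector of $L(\la)$, where $\la=\la_\Omega$.
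For $u\in\mcU$, the component of $uv$ of weight $\la$ is $p(u)(\la)v$. The
submodule $JL(\la)=\bbF Jv$ is either zero or all of $L(\la)$. It is
therefore zero exactly when $p(J)$ vanishes at $\la$, which gives (1).

In the same way $J\subseteq I_\mu$ if and only if $p(J)$ vanishes at
$\mu$. So $J\subseteq I(X)$ if and only if $p(J)$ vanishes on $X$, that
is, $p(J)\subseteq\Omega$. Hence $I(X)$ and $I_\Omega$ contain the same
ideals, and (2) follows.
\end{proof}

\begin{lem}\label{lem_center}
If $X,Y\subseteq\fh^*$ and $I(X)\subseteq I(Y)$, then
$Y\subseteq W.\overline X$.
\end{lem}
\begin{proof}
Suppose $\nu\notin W.\overline X$. Choose $q\in\mcS$ which is $0$ on
$\overline X$ and $1$ on the finite set $W.\nu$. The invariant
$\prod_{w\in W}w.q$ equals $p(z)$ for some $z\in\mcZ$. Then $z$ lies in
$I(X)$ and acts as $1$ on $L(\nu)$, so $\nu\notin Y$.
\end{proof}

\begin{lem}\label{lem_sl2}
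Let $\Omega$ be a prime ideal of $\mcS$, and let $\alpha$ be a simple root
such that $\la_\Omega(H_\alpha)\notin\bbZ$. Then
$I_{s_\alpha.\Omega}=I_\Omega$.
\end{lem}
\begin{proof}
Since $s_\alpha.H_\alpha=-H_\alpha-2$, the hypothesis also holds for
$s_\alpha.\Omega$, and it suffices to prove
$I_\Omega\subseteq I_{s_\alpha.\Omega}$. Put $\la=\la_\Omega$. By Lemma
\ref{lem_closure} (1) we must show that $p(u)(s_\alpha.\la)=0$ for all
$u\in I_\Omega$. The ideal $I_\Omega$ is the sum of its weight spaces for
the adjoint action of $\fh$, and $p$ kills those of nonzero weight. So we
may assume that $u$ has weight zero.

Choose root vectors $e,f$ for $\alpha,-\alpha$ with $[e,f]=H_\alpha$, and
let $\fm$ be the sum of the root spaces for $R^+\setminus\{\alpha\}$. As
$\alpha$ is simple, the Poincar\'e--Birkhoff--Witt theorem gives
\[
 u\equiv\sum_{j\geq0}f^je^jq_j \pmod{\mcU\fm},
 \qquad q_j\in\mcS,\quad q_0=p(u).
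\]
Let $v$ be a highest weight vector of $L(\la)$ and set
$m=\la(H_\alpha)+1$. For $k\in\bbN$ we have $\fm f^kv=0$, by
consideration of weights. Also $ef^kv=k(m-k)f^{k-1}v$ for $k\geq1$. Since
$m\notin\bbZ$, every $f^kv$ is nonzero. Moreover
$uf^kv=\varphi(k)f^kv$, where
\[
 \varphi(t)=\sum_{j\geq0}q_j(\la-t\alpha)
 \prod_{i=0}^{j-1}(t-i)(m-t+i)\ \in\ \bbF[t].
\]
Because $u$ kills $L(\la)$, the polynomial $\varphi$ vanishes on $\bbN$,
so it is zero. The terms with $j\geq1$ are divisible by $m-t$. Therefore
\[
 0=\varphi(m)=q_0(\la-m\alpha)=p(u)(s_\alpha.\la). \qedhere
\]
\end{proof}

\section{Translation of FCR factors}\label{sec_translate}

We need two standard properties of tensor products.

\begin{lem}\label{lem_tensor}
Let $E$ be a finite dimensional $\fg$-module, with set of weights $\Pi$.
\begin{enumerate}
\item If $M$ and $N$ are $\fg$-modules with $\Ann M=\Ann N$, then
$\Ann(E\otimes M)=\Ann(E\otimes N)$.
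\item For $\mu\in P^+$, the module $E\otimes L(\mu)$ is a direct sum of
modules $L(\nu)$ with $\nu\in P^+\cap(\mu+\Pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $\End(E)\otimes\End(M)\to\End(E\otimes M)$ is injective.
Hence $\Ann(E\otimes M)$ is the inverse image of
$\Ann E\otimes\mcU+\mcU\otimes\Ann M$ under the comultiplication of
$\mcU$.

(2) The module $T=E\otimes L(\mu)$ is completely reducible, and the
highest weights of its simple summands are the weights of $T/\fn^-T$. If
$v$ is a highest weight vector of $L(\mu)$, then
$T=\mcU(\fn^-)(E\otimes v)$. So $E\otimes v$ maps onto $T/\fn^-T$.
\end{proof}

\begin{thm}\label{thm_translate}
Suppose that $\mcU_\Omega$ is FCR and $\xi\in P^+$. Then for some
$y\in W$, the points of $P^+$ lying in $y.(\mcV(\Omega)+\xi)$ are dense in
$y.(\mcV(\Omega)+\xi)$.
\end{thm}
\begin{proof}
Write $V=\mcV(\Omega)$. By \eqref{eq_FCR} and Lemma \ref{lem_closure} (2),
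there is a set $D\subseteq P^+$ with $I(D)=I(V)$. Lemma \ref{lem_center}
shows that $D\subseteq W.V$. Let $\Pi$ be the set of weights of
$E=L(\xi)$, and put
\[
 D'=P^+\cap(D+\Pi).
\]
Since $W$ and $\Pi$ are finite, $\dim\overline{D'}\leq\dim V$.

The modules $M=\bigoplus_{\mu\in D}L(\mu)$ and
$N=\bigoplus_{\nu\in V}L(\nu)$ have the same annihilator. Hence
\[
 I(D')\subseteq\Ann(E\otimes M)=\Ann(E\otimes N)\subseteq I(V+\xi).
\]
The first two steps are Lemma \ref{lem_tensor}. The last holds because
$E\otimes L(\nu)$ contains a highest weight vector of weight $\nu+\xi$,
and so has $L(\nu+\xi)$ as a subquotient.

A second application of Lemma \ref{lem_center} gives
$V+\xi\subseteq W.\overline{D'}$. As $V+\xi$ is irreducible, the closed
set $X=y.(V+\xi)$ is contained in $\overline{D'}$ for some $y\in W$. Now
$\dim X=\dim V\geq\dim\overline{D'}$, so $X$ is an irreducible component
of $\overline{D'}$. It therefore contains a nonempty open subset of
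$\overline{D'}$, and it follows that $D'\cap X$ is dense in $X$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is the case $\xi=0$ of Theorem \ref{thm_translate}.

For (2), let $\Omega$ be strongly dominant and put $V=\mcV(\Omega)$. By
Lemma \ref{lem_closure} (2) we have $I_\Omega=I(V\cap P^+)$, so
$\mcU_\Omega$ is FCR. Thus (b) implies (a) for every $w$, and all three
conditions hold for $w=1$. Every root in $R_\la\cap R^+$ is a sum of
elements of $B_\la$, so (c) says that the set
\[
 Q(w)=\{\gamma\in R^+\mid w\gamma\notin R^+\}
\]
does not meet $R_\la$.

We argue by induction on the length of $w$. If $w\neq1$, write
$w=s_\alpha x$ with $\alpha\in B$ and $x$ shorter than $w$. Then
$\beta=x^{-1}\alpha$ is a positive root and $Q(w)=Q(x)\cup\{\beta\}$. For
all $\mu\in\fh^*$,
\begin{equation}\label{eq_wall}
 (x.\mu+\rho)(H_\alpha)=(\mu+\rho)(H_\beta)=-(w.\mu+\rho)(H_\alpha).
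\end{equation}

\smallskip\noindent
\emph{Case 1: $\beta\notin R_\la$.} Here (c) holds for $w$ if and only if
it holds for $x$. By \eqref{eq_wall}, $H_\alpha$ is not an integer
constant on $x.V$. So Lemma \ref{lem_sl2} applies to $x.\Omega$ and gives
$I_{w.\Omega}=I_{x.\Omega}$. Hence each of (a) and (b) also holds for $w$
if and only if it holds for $x$. The equivalence follows by induction.

\smallskip\noindent
\emph{Case 2: $\beta\in R_\la$.} Now (c) fails, and we show that (a), and
hence (b), fails as well. The function $\mu\mapsto(\mu+\rho)(H_\beta)$ has
a constant value $m$ on $V$. Since $V$ meets $P^+$, this value is a
positive integer. Let $\xi\in P^+$ be $m$ times the fundamental weight
corresponding to $\alpha$. By \eqref{eq_wall},
\[
 (\nu+\rho)(H_\alpha)=0\qquad\text{for all }\nu\in w.V+\xi.
\]
On the other hand, if $\mu\in P^+$ then no $W$-conjugate of $\mu+\rho$
vanishes on a coroot. So $y.(w.V+\xi)$ is disjoint from $P^+$ for every
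$y\in W$. By Theorem \ref{thm_translate}, $\mcU_{w.\Omega}$ is not FCR.
\end{proof}

\begin{rem}
The Weyl group combinatorics in \cite{MW} is used to show that if $\Omega$
is strongly dominant and $w.\Omega=\Omega$, then $w(B_\la)=B_\la$
(\cite{MW} Lemma 4.9). This is now a consequence of the theorem. Such a
$w$ preserves $R_\la$ and satisfies (b). By (c) it preserves
$R_\la\cap R^+$, and hence $B_\la$.
\end{rem}

\end{document}
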